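\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\TT}{\mathbf{T}^{2}}

\begin{document}
\title{\bf Conserved Quantities of Arbitrary Degree in Energy-Momentum Squared Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify conserved quantities of Friedmann-Robertson-Walker (FRW) cosmology in $f(R,\TT)$ gravity, where $\TT=T_{\mu\nu}T^{\mu\nu}$, without choosing a model in advance. We work with the field equations themselves, since the usual point-like Lagrangian does not reproduce them. We allow any spatial curvature, any linear equation of state, and quantities of any polynomial degree in $\dot a$ and $\dot f_R$ with coefficients depending on $(t,a,f_R)$. Outside an exceptional class of models, such quantities exist exactly for an explicit list of families, each containing a free function, and are generated in degree one or two. For non-minimally coupled dust, the exceptional class is given by one Monge-Amp\`ere equation. We settle the flat dust model $f_0R^n(\TT)^m$, $m\neq0$, $n\neq0,1$, in all degrees. It has a nonconstant polynomial conserved quantity if and only if $n=3/2$, or $n+2m=1$ with $n$ rational and $0<n<3/2$. Every integer $N\geq3$ occurs as the lowest degree. Finally, we obtain the general solution of a family of non-minimal models, which includes an exact transition from deceleration to acceleration.
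\end{abstract}

\section{Introduction}

Supernova observations show that the cosmic expansion is speeding up \cite{sn}. One possible explanation is that the Einstein-Hilbert action needs to be modified. In $f(R)$ gravity the Ricci scalar is replaced by a function of it, and in wider classes of theories this function also depends on scalars built from matter. The energy-momentum tensor is then no longer conserved in general.

Katirci and Kavuk \cite{kk} introduced the theory based on the scalar $\TT$, now called energy-momentum squared gravity. Roshan and Shojai \cite{rs} studied its early-time bounce, while Board and Barrow \cite{bb} found exact isotropic solutions of models linear in $R$. Bahamonde et al. \cite{bmr} analyzed the critical points of minimal and non-minimal power-law models. Akarsu et al. \cite{ak} examined the second variation of the fluid Lagrangian, which is omitted in the standard field equations. A review is given in \cite{rev}.

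Conserved quantities are a main tool for integrating such equations. In $f(R)$ cosmology, Capozziello and De Felice \cite{cdf} and Paliathanasis et al. \cite{ptb} used Noether point symmetries, and the latter singled out the powers $3/2$ and $7/8$ of $R-R_0$. Dimakis et al. \cite{dct} used conformal Killing vectors of the minisuperspace, whose charges are conserved by virtue of the Friedmann constraint. Paliathanasis \cite{pal} and Papagiannopoulos et al. \cite{pbbp} extended the search to quadratic conserved quantities.

The closest earlier work is that of Sharif and Gul \cite{sg}, who applied the Noether approach to the flat FRW universe in $f(R,\TT)$ gravity. They considered $R^{3/2}$ gravity and three power-law couplings with dust, and later treated further configurations, including anisotropic and scalar field models \cite{sg2}. These studies concern point symmetries of selected models. Moreover, the Lagrangian of \cite{sg} treats the density as a prescribed function of the scale factor. As we show below, its Noether charges need not be conserved by the field equations.

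In this paper, we leave $f$ arbitrary, allow any degree in the velocities, and impose conservation on the field equations directly. To our knowledge, no such classification has been given in this theory, even in degree one. Section \textbf{2} sets out the field equations. In section \textbf{3}, we reduce them to a system with two degrees of freedom and relate it to the Noether approach. Section \textbf{4} contains the classification, its application to power-law models and the exact solutions. The last section summarizes the results and their limits.

\section{Basics of $f(R,\TT)$ Gravity}

With the coupling constant set to unity, the action and field equations are \cite{bmr,sg}
\begin{gather}
\mathcal{S}=\int\Big(\tfrac12 f(R,\TT)+\mathcal{L}_m\Big)\sqrt{-g}\,d^4x,\\
f_RR_{\mu\nu}+g_{\mu\nu}\Box f_R-\nabla_\mu\nabla_\nu f_R-\tfrac12fg_{\mu\nu}=T_{\mu\nu}-f_{\TT}\Theta_{\mu\nu}.\label{cov}
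\end{gather}
We take a perfect fluid with $p=w\rho$, $w$ constant, so that $\TT=(1+3w^2)\rho^2$. We adopt the standard prescription of \cite{bb,bmr,sg}, in which $\mathcal{L}_m=p$ and
\[
\Theta_{\mu\nu}=-(\rho+p)(\rho+3p)U_\mu U_\nu .
\]
For an FRW metric with scale factor $a$, spatial curvature $k$ and $H=\dot a/a$, we have $R=6(\ddot a/a+H^2+k/a^2)$, and Eq.(\ref{cov}) gives
\begin{gather}
3f_R\Big(H^2+\frac{k}{a^2}\Big)+3H\dot f_R+\frac{f-Rf_R}{2}=\rho+(\rho+p)(\rho+3p)f_{\TT},\label{fr1}\\
\Big(\frac{\ddot a}{a}+2H^2+\frac{2k}{a^2}\Big)f_R-\frac f2-\ddot f_R-2H\dot f_R=p.\label{fr2}
\end{gather}
For $k=0$ these agree with \cite{bmr}. The last term of Eq.(\ref{fr1}) is printed with the opposite sign in \cite{sg}.

We assume that $f$ is real analytic with $f_R>0$ and $f_{RR}\neq0$, and that $\rho>0$. All classification statements are local and hold near a generic point. We may then use $\phi=f_R$ and $\rho$ as independent variables and define
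\begin{equation}\label{defs}
\Pi=\frac{f-Rf_R}{2}+p,\quad W=(\rho+p)\big[1+(\rho+3p)f_{\TT}\big],\quad E=W-\Pi .
\end{equation}
Subscripts $\phi$ and $\rho$ on $R,\Pi,W,E$ denote partial derivatives in these variables. The function $\Pi$ is a Legendre transform of $f$ and determines the model through
\begin{equation}\label{leg}
R=-2\Pi_\phi,\qquad f=2(\Pi-\phi\Pi_\phi-p).
\end{equation}
Since $\Pi_\rho=w+(1+3w^2)\rho f_{\TT}$, we also have
\begin{equation}\label{W}
W=\delta\rho+\gamma\rho\Pi_\rho,\qquad \gamma=\frac{(1+w)(1+3w)}{1+3w^2},\qquad\delta=\frac{1-w^2}{1+3w^2}.
\end{equation}
For dust, $\gamma=\delta=1$. We assume throughout that $E_\rho\neq0$, which means that the Friedmann equation (\ref{fr1}) determines the density. The coupling is non-minimal if $f_{R\TT}\neq0$, or equivalently $R_\rho\neq0$.

\section{Symmetry Reduced System and Noether Charges}

We use the null coordinates of the $f(R)$ minisuperspace \cite{ptb} and write
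\[
x=a^2,\qquad y=a\phi,\qquad u=\dot x,\qquad v=\dot y,\qquad\epsilon=uv .
\]
Equation (\ref{fr1}) becomes
\begin{equation}\label{con}
\epsilon+2ky=\tfrac23a^3E(\phi,\rho).
\end{equation}
The expression for $R$ and Eq.(\ref{fr2}) become
\begin{equation}\label{sys}
\ddot x=F\equiv\tfrac13xR-2k,\qquad \ddot y=G\equiv-a\big(\Pi+\tfrac16\phi R\big).
\end{equation}
Solving Eq.(\ref{con}) for $\rho$ makes $F$ and $G$ functions of $(x,y,\epsilon)$. The field equations are therefore equivalent to the unconstrained system (\ref{sys}), with total derivative
\[
D=\partial_t+u\partial_x+v\partial_y+F\partial_u+G\partial_v .
\]
Differentiating Eq.(\ref{con}) gives $\dot E=\frac12R\dot\phi-3HW$. Since $E_\phi=W_\phi+R/2$, this yields
\begin{equation}\label{bal}
E_\rho\dot\rho=-W_\phi\dot\phi-3HW,\qquad \frac{d}{dt}(a^3W)=a^3\Pi_\rho\dot\rho .
\end{equation}

By a \emph{charge} of degree $N$ we mean a polynomial $I$ of degree $N$ in $(u,v)$, with coefficients analytic in $(t,x,y)$, such that $DI=0$. Equivalently, $I$ is polynomial in $(\dot a,\dot f_R)$ with coefficients depending on $(t,a,f_R)$. Charges of degree zero are constants. We shall often put $v=\epsilon/u$ and compare powers of $u$. A similar separation into harmonics is classical for geodesic flows on surfaces \cite{kol}. It is effective here because $F$ and $G$ depend on the velocities only through $\epsilon$.

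Let us compare this with the Noether approach. For dust and $k=0$, the Lagrangian of \cite{sg} is
\begin{equation}\label{lag}
L=-3\dot x\dot y+a^3\big[f-Rf_R-(\TT-\rho(a)^2)f_{\TT}\big].
\end{equation}
On $\TT=\rho^2$, its Euler-Lagrange equation for $x$ reads
\[
\ddot y=G-\tfrac13a^2\Pi_\rho\frac{d\rho}{da}.
\]
This differs from Eq.(\ref{sys}) whenever $f_{\TT}\,d\rho/da\neq0$. Thus Noether's theorem for $L$ does not guarantee conservation under the field equations.

For non-minimal coupling, those Noether charges of $L$ which \emph{are} conserved by the field equations fall within our definition. To see this, use $(x,y,\TT)$ as coordinates. Let $\tau,\xi,\eta$ be the $t,x,y$ components of a Noether point symmetry with boundary term $B$. The cubic terms of the invariance condition give $\tau=\tau(t)$. The terms containing $d\TT/dt$ show that $\xi,\eta,B$ do not depend on $\TT$. On $\TT=\rho^2$ the Hamiltonian of $L$ is $-2a^3W$ by Eq.(\ref{con}), so the Noether charge is
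\begin{equation}\label{noe}
2\tau a^3W-3(\eta u+\xi v)-B .
\end{equation}
Suppose that it is conserved by (\ref{sys}) and that $\tau\neq0$. By Eq.(\ref{bal}), the coefficients of $u^{\pm1}$ in its derivative show that $M=W\Pi_\rho/E_\rho$ and $MW_\phi/W$ do not depend on $\rho$. Both are nonzero, since $W_\phi=-\rho R_\rho/2\neq0$. Hence $W=W_1(\phi)W_2(\rho)$ with $W_1$ nonconstant, and
\[
M=\frac{W_1W_2(W_1W_2-\rho)}{\rho+W_1(\rho\,dW_2/d\rho-W_2)}=-W_1W_2+O(W_1^2).
\]
This rational function of $W_1$ is independent of $\rho$ only if $W_2$ is constant. So $W=W(\phi)$, and (\ref{noe}) is a charge of degree at most one.

We call a model \emph{exceptional} if both $R$ and $\Pi$ are rational functions of $E$, with coefficients depending on $\phi$. Equivalently, $F$ and $G$ are rational in $\epsilon$. For dust this is very restrictive, because
\begin{equation}\label{res}
\rho\ \text{ is rational in }E\quad\Longrightarrow\quad\Pi_{\rho\rho}=0 .
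\end{equation}
Indeed, at fixed $\phi$ we have $dE=d\rho+\rho\,d\Pi_\rho$, so that
\[
\partial_E\Pi_\rho=\frac{1-\partial_E\rho}{\rho},
\]
where $\partial_E$ is taken at fixed $\phi$. In an exceptional model with rational $\rho$, the function $\Pi_\rho=(E+\Pi)/\rho-1$ is rational. The right side therefore has no residues in the complex $E$-plane or at infinity. A pole of $\rho$ of order $j$ would give the residue $j$, so $\rho$ is a polynomial. If its degree were $j\geq2$, the right side would behave as $-j/E$ at infinity. So $\rho$ has degree one, and the residue at its zero vanishes only if $\partial_E\rho=1$. This proves (\ref{res}) for exceptional dust models.

For non-minimal coupling, the hypothesis of (\ref{res}) holds in every exceptional dust model. The chain rule $-R/2=\partial_\phi\Pi|_E+E_\phi\,\partial_E\Pi$ shows that $E_\phi$ is rational in $E$. So are $W=E+\Pi$ and $W_\phi=E_\phi-R/2$. From $W-\rho=\rho\Pi_\rho$ and $W_\phi=-\rho R_\rho/2$, we obtain
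\[
\rho=W+2W_\phi\,\frac{\partial_E\Pi}{\partial_ER},
\]
which is rational. Conversely, $\Pi_{\rho\rho}=0$ makes $R$ and $\Pi$ affine in $E$. Now $2\Pi_{\rho\rho}=f_{\rho\rho}-f_{R\rho}^2/f_{RR}$, with $f$ regarded as a function of $(R,\rho)$. Thus \emph{a non-minimal dust model is exceptional if and only if}
\begin{equation}\label{MA}
f_{RR}f_{\rho\rho}-f_{R\rho}^2=0,\qquad\text{that is,}\qquad\Pi=\rho A(\phi)+A_0(\phi).
\end{equation}

\section{Conserved Quantities}

We first find all charges of all non-exceptional models. We then study the exceptional models and apply the results to particular couplings.

\subsection{Non-Exceptional Models}

Here $w$ and $k$ are arbitrary, and $I$ is a charge of degree $N\geq1$.

\medskip\noindent\textbf{Reduction to one linear form.}
Putting $v=\epsilon/u$ in $DI=0$ and comparing powers of $u$, we get linear equations for $F$ and $G$ with coefficients polynomial in $\epsilon$. If their coefficient matrix had rank two, $F$ and $G$ would be rational in $\epsilon$. Hence its rank is at most one, and
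\begin{equation}\label{rank}
m_1(uv)\,I_u=m_2(uv)\,I_v .
\end{equation}
Here $m_1,m_2$ are polynomials, not both zero, over the field of meromorphic functions of $(t,x,y)$. If one of them vanishes, $I$ depends on only one velocity. Otherwise we take them coprime and drop the constant term of $I$ in Eq.(\ref{rank}).

Give $u^iv^j$ the weight $i-j$, and let $I^+$ be the part of $I$ of highest weight $d$. The part of Eq.(\ref{rank}) of weight $d+1$ gives $I^+_v=0$, so $I^+$ is a multiple of $u^d$ with $d\geq1$. By coprimality, $m_2(uv)$ divides $I_u$, and hence each of its weight components. It therefore divides $u^{d-1}$ and has degree zero. By symmetry, so does $m_1$. In all cases, $I$ is a polynomial in a single linear form $\Lambda=\eta u+\xi v$.

\medskip\noindent\textbf{Determination of the linear form.}
We normalize $\Lambda$ so that $\pm I=\Lambda^N+\sum_{j<N}\Phi_j(t,x,y)\Lambda^j$. Then $DI=0$ reads
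\begin{equation}\label{DL}
\eta_xu^2+\xi_yv^2+\eta_tu+\xi_tv+S=-\frac{\sum_{j<N}(D\Phi_j)\Lambda^j}{N\Lambda^{N-1}+\sum_{j<N}j\Phi_j\Lambda^{j-1}},
\end{equation}
where
\begin{equation}\label{Sdef}
S=(\xi_x+\eta_y)\epsilon+\eta F+\xi G .
\end{equation}
If $\eta\neq0$, we expand this rational identity at $u=\infty$ with $\epsilon$ fixed. The right side is $r_1u+r_0+O(u^{-1})$. Here $r_0$ does not depend on $\epsilon$, because $\epsilon$ enters $\Lambda/u$ and $D\Phi_j/u$ only through $\epsilon/u^2$. Hence $\eta_x=0$ and $S_\epsilon=0$. If $\xi\neq0$, the expansion in $v$ gives $\xi_y=0$ and $S_\epsilon=0$. Thus we always have $\xi=\xi(t,x)$, $\eta=\eta(t,y)$ and $S_\epsilon=0$. The last condition is
\begin{equation}\label{star}
\xi_x+\eta_y+\frac{\eta}{2y}\,\phi\,\partial_ER-\frac{3\xi}{2x}\,\partial_E\big(\Pi+\tfrac16\phi R\big)=0 .
\end{equation}

Let $\mathcal{J}$ be the space of time-independent solutions $(\xi(x),\eta(y))$ of Eq.(\ref{star}). We claim that it is one-dimensional. Two solutions with $\xi_1\eta_2\neq\xi_2\eta_1$ would make $F_\epsilon$ and $G_\epsilon$ independent of $\epsilon$, and the model would be exceptional. So $(\xi_2,\eta_2)=h\,(\xi_1,\eta_1)$ for some function $h$. If $\xi_1\eta_1\neq0$, then $h$ is a function of $x$ alone and of $y$ alone, and is constant. If $\eta_1=0$, then $h=h(x)$ and Eq.(\ref{star}) gives $h_x=0$. The case $\xi_1=0$ is symmetric, which proves the claim.

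Equation (\ref{star}) is invariant under the rescaling of $a$ at fixed $(\phi,E)$. Its generator maps $(\xi,\eta)$ to $(2x\xi_x-2\xi,\;y\eta_y-\eta)$ and must act on $\mathcal{J}$ as a number $\kappa$. Therefore $\mathcal{J}$ is spanned by $\xi=\alpha x^{1+\kappa/2}$, $\eta=\frac12\beta y^{1+\kappa}$, with constants $(\alpha,\beta)\neq(0,0)$. We put
\[
b_\pm=\alpha\pm\beta\phi^\kappa,\quad c=(2+\kappa)\alpha+(1+\kappa)\beta\phi^\kappa,\quad\chi_\pm=\exp\int\frac{\alpha\,d\phi}{\phi\,b_\pm},
\]
where $\chi_\pm$ is used only if $b_\pm\not\equiv0$. Up to a function of $t$, the form $\Lambda$ is then
\begin{equation}\label{J}
J=a^{3+\kappa}\big(\alpha\dot\phi+b_+\phi H\big),
\end{equation}
and it is the same for all charges of the model. Substituting Eqs.(\ref{con}) and (\ref{sys}) into (\ref{Sdef}), we find
\begin{gather}
\dot J=S=a^{3+\kappa}\Sigma-k(2+\kappa)a^{1+\kappa}\phi\,b_+,\label{S}\\
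\phi\,b_-\Pi_\phi+cE-3\alpha\Pi=3\Sigma .\label{det}
\end{gather}
Here Eq.(\ref{det}) defines $\Sigma$, and Eq.(\ref{star}) says that $\Sigma$ depends on $\phi$ alone.

The form $J$ is a total derivative exactly when $\xi_x=\eta_y$. Up to normalization, this gives $J=\dot X$ with
\begin{equation}\label{exact}
\begin{array}{ll}
X=a\phi, &(\kappa,\alpha,\beta)=(-2,1,0),\\
X=a^3\phi, &(\kappa,\alpha,\beta)=(0,1,2),
\end{array}
\end{equation}
or $X=x$, with $\kappa=-1$ and $\alpha=0$.

\medskip\noindent\textbf{The remaining equation.}
We write $J=\Gamma\dot\theta$. If $b_+\not\equiv0$, we take $\theta=\ln(a\chi_+)$, $\Gamma=a^{3+\kappa}\phi b_+$ and $z=\phi$. If $b_+\equiv0$, we take $\theta=\phi$, $\Gamma=\alpha a^3$ and $z=a$. In both cases $(\theta,z)$ are coordinates, and $I=\Phi(t,\theta,z,J)$. The coefficient of $\dot z$ in $DI=0$ gives $\Phi_z=0$. The rest of this equation and its $z$-derivative are
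\begin{equation}\label{rem}
\Phi_t+\Gamma^{-1}J\Phi_\theta+S\Phi_J=0,\qquad(\Gamma^{-1})_zJ\Phi_\theta+S_z\Phi_J=0 .
\end{equation}
There are three cases.

(a) Let $\Gamma_z=0$. Then $J=\dot X$ and $S_z=0$. The choice $X=x$ is impossible, since $\ddot x=xR/3-2k$ is not a function of $x$ alone. So one of (\ref{exact}) holds.

(b) Let $\Gamma_z\neq0$ and $\Phi_\theta=0$. Then $S=-\Phi_t/\Phi_J$ is constant, and $I$ is a polynomial in $J-St$. By Eq.(\ref{S}), a nonzero constant requires $\kappa=-3$, $k=0$ and $\Sigma$ constant. The only other possibility, $\kappa=-1$ with $\alpha=0$, has $\Gamma_z=0$.

(c) Let $\Gamma_z\neq0$ and $\Phi_\theta\neq0$. The ratio $J\Phi_\theta/\Phi_J=-S_z/(\Gamma^{-1})_z$ is independent of $z$, $t$ and $J$. We denote it by $\mathcal{V}_\theta(\theta)\neq0$. The part of $\Phi$ that is odd in $J$ satisfies $J\Phi_\theta=\mathcal{V}_\theta\Phi_J$ separately, and its lowest power of $J$ shows that it vanishes. Thus $\Phi$ is a polynomial in $\frac12J^2+\mathcal{V}$ with coefficients depending only on $t$. The first of Eqs.(\ref{rem}) becomes $\Phi_t+(S+\mathcal{V}_\theta/\Gamma)\Phi_J=0$. Its even and odd parts give $\Phi_t=0$ and $\Gamma S=-\mathcal{V}_\theta$.

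Apart from case (b) with $S\neq0$, we have found that $\Gamma S$ is a function of $\theta$. If $b_+\equiv0$, then $\Gamma S=\alpha a^6\Sigma$, so $\Sigma=0$. Otherwise
\[
\Gamma S=e^{(6+2\kappa)\theta}\,\frac{\phi\,b_+\Sigma}{\chi_+^{6+2\kappa}}-k(2+\kappa)\,e^{(4+2\kappa)\theta}\Big(\frac{\phi\,b_+}{\chi_+^{2+\kappa}}\Big)^2 ,
\]
and the coefficients of the two exponentials must be constant. The last bracket is constant exactly when $d(\phi b_+)/d\phi=(2+\kappa)\alpha$, that is, when $(1+\kappa)b_-\equiv0$.

In case (a), these conditions give $\ddot X=\omega^2X$ with a real constant $\omega^2$. Write $I=\sum_jI_j(t,X)\dot X^j$. The recursion
\[
\partial_XI_{j-1}=-\partial_tI_j-(j+1)\omega^2XI_{j+1}
\]
shows, starting from the top, that every $I_j$ is polynomial in $X$. Let $\tau_1,\tau_2$ be independent solutions of $\ddot\tau=\omega^2\tau$. Then $I$ is a polynomial in the two charges $\tau_i\dot X-\dot\tau_iX$ with coefficients depending on $t$, and $DI=0$ makes these coefficients constant.

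Conversely, under the conditions just found, Eq.(\ref{S}) shows directly that the quantities in (a)-(c) are conserved. We have proved the following result.

\begin{theorem}
A non-exceptional model has a nonconstant charge of some degree if and only if Eq.(\ref{det}) holds, for real constants $\kappa,\lambda$ and $(\alpha,\beta)\neq(0,0)$, with either
\begin{align*}
\text{\rm(i)}&\quad\Sigma=\frac{\lambda\chi_+^{6+2\kappa}}{\phi\,b_+}\ \ (\Sigma=0\text{ if }b_+\equiv0),\qquad k(\kappa+1)(\kappa+2)\,b_+b_-\equiv0,\\
\text{\rm(ii)}&\quad\Sigma=\lambda\neq0,\qquad\kappa=-3,\qquad k=0 .
\end{align*}
Its charges are exactly the polynomials with constant coefficients in the following generators. In case {\rm(ii)}, the generator is $J-\lambda t$. In case {\rm(i)} with the parameters (\ref{exact}), the generators are $\tau_i\dot X-\dot\tau_iX$, $i=1,2$. In the rest of case {\rm(i)}, the generator is $J$ if $S\equiv0$, and otherwise
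\[
J^2-2\lambda\int e^{(6+2\kappa)\theta}d\theta+k\big(a^{2+\kappa}\phi\,b_+\big)^2,\qquad e^\theta=a\chi_+,
\]
where the last term is omitted for $\kappa=-2$.
\end{theorem}

These models can be written down. By Eq.(\ref{W}), Eq.(\ref{det}) is linear and of first order in $\Pi$. For $b_-\equiv0$ it contains no $\phi$-derivative and is elementary. Otherwise, put $\Omega=\chi_-^{3+2\kappa}\phi^{-1-\kappa}$, so that $d\ln\Omega/d\phi=c/(\phi b_-)$. Integration along the characteristics $\rho\,\Omega^{-\gamma}=\text{constant}$ gives
\begin{equation}\label{gen}
\Pi=\Omega\chi_-^3\Big\{h(\rho\,\Omega^{-\gamma})-\delta\rho\,\Omega^{-\gamma}\int\frac{\Omega^{\gamma-2}}{\chi_-^3}\,d\Omega+3\int\frac{\Sigma\,d\phi}{\phi\,b_-\Omega\chi_-^3}\Big\}.
\end{equation}
The function $h$ is arbitrary, subject to $\Pi_{\phi\phi}\neq0$ and $E_\rho\neq0$, and $f$ follows from Eq.(\ref{leg}). The generators are conserved whether or not the resulting model is exceptional. For dust, three families take a simple form, with $h$ arbitrary in each.
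\begin{itemize}
\item The choice $(\kappa,\alpha,\beta)=(-2,1,0)$ gives, for every $k$,
\begin{equation}\label{famA}
f=h(\TT)(R-R_0)^{3/2},\qquad\frac{d^2}{dt^2}(af_R)=\frac{R_0}{3}\,af_R .
\end{equation}
\item The choice $(0,1,-2)$ gives, for $k=0$,
\begin{equation}\label{famB}
f=f_0\big[R-h(\TT)\big]^{7/8},\qquad I=a^6\big[(\dot f_R-Hf_R)^2-\tfrac16ff_R\big].
\end{equation}
\item The choice $(0,2l-1,5-4l)$ with $l\neq\frac12$ and $\lambda=0$ gives, for $k=0$,
\begin{equation}\label{famC}
\begin{split}
f&=(\TT)^l\,h\Big(\frac{R}{\TT}\Big)+\frac{2\sqrt{\TT}}{2l-1},\\
J&=a^3\big[(2l-1)\dot f_R+(4-2l)Hf_R\big].
\end{split}
\end{equation}
\end{itemize}
For constant $h$, the first two reduce to the $f(R)$ models of \cite{ptb}.

\subsection{Charges of First Degree}

For $k=0$ and degree one, we can also include all exceptional models. With $I=\eta u+\xi v+C$, the powers of $u$ in $DI=0$ give
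\[
\eta_x=\xi_y=0,\qquad C_x=-\eta_t,\qquad C_y=-\xi_t,\qquad C_t=-S .
\]
So $(\xi,\eta)$ lies in $\mathcal{J}$ at each time. Restricting Eq.(\ref{star}) to the lines $y=y_0$ and $x=x_0$ shows that an element of $\mathcal{J}$ is determined by $\xi(x_0)$, $\xi_x(x_0)$ and $\eta(y_0)$. Also, $\eta_{tt}=S_x$ and $\xi_{tt}=S_y$ determine the time dependence from initial data. Hence the charges of degree at most one, modulo constants, form a finite-dimensional space.

The generators of time translation and of the rescaling of $a$ commute and act on this space. If it is nonzero, they have a common complex eigenvector $I=e^{\omega t}J+C$, with $J$ given by Eq.(\ref{J}). If $\omega=0$, then $C=C(t)$ and $S=a^{3+\kappa}\Sigma$ is constant. If $\omega\neq0$, then $J=\dot X$ and $S-\omega^2X$ is constant. This constant vanishes by homogeneity in $a$, and $X=x$ is excluded as before. Conversely, the real and imaginary parts of $J-St$ and $e^{\omega t}(\dot X-\omega X)$ are charges in the respective cases. This gives the following result.

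\begin{theorem}
For $k=0$, any model, exceptional or not, has a charge of degree one if and only if Eq.(\ref{det}) holds for complex constants $\kappa,\lambda$ and $(\alpha,\beta)\neq(0,0)$ in one of three forms: $\Sigma=0$; $\Sigma=\lambda$ with $\kappa=-3$; or $\Sigma=\lambda\phi$ with the parameters (\ref{exact}).
\end{theorem}

\subsection{Exceptional Dust Models}

We now consider the dust models (\ref{MA}), first with $A_0=k=0$. The condition $A_0=0$ means that $f$ is homogeneous of degree one in $(R,\rho)$. Let $\ell=\ln\phi$, let a prime denote $d/d\ell$, and put $V=\dot y/y=H+\dot\ell$. Equations (\ref{con}) and (\ref{sys}) become $\rho=3\phi HV$ and
\begin{equation}\label{geo}
\dot H=-H(2H+A'V),\qquad\dot V=-V\big[V+(3A-A')H\big].
\end{equation}
These are the geodesic equations of an affine connection, and we treat them by Darboux's method of invariant factors. For a complex function $\zeta(\ell)$, let $Z=a^3\phi(V-\zeta H)$. Comparing coefficients shows that $Z$ divides $DZ$ exactly when
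\begin{equation}\label{pair}
\zeta'=-\mu\zeta,\qquad(\zeta-1)\mu=(1-A')\zeta+3A-A'-2
\end{equation}
for some function $\mu(\ell)$, and then $DZ=\mu HZ$. We call such a pair $(\zeta,\mu)$ \emph{admissible}. We also admit the pair $(\infty,1-A')$, for which $Z=a^3e^AH$ satisfies the same relation. If $N$ admissible pairs satisfy
\begin{equation}\label{sum}
\mu_1+\dots+\mu_N=\nu=\text{constant},
\end{equation}
then $a^{-\nu}Z_1\cdots Z_N$ is conserved. Its real or imaginary part is a charge of degree $N$.

Conversely, take a charge of degree $N\geq1$, now for arbitrary $A_0$ and $k$. These contribute only velocity-independent terms to $F$ and $G$. So the leading part of the charge, at a fixed time, is a homogeneous first integral of (\ref{geo}). Such integrals form a finite-dimensional space, by a standard argument (see \cite{km}). Choose $N+1$ points that are joined to each point of a small open set by geodesics arriving in $N+1$ different directions. An integral that vanishes over the chosen points vanishes in all these directions, and is therefore zero.

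Hence $a\partial_a$ has a complex eigenvector in this space,
\begin{equation}\label{eig}
I=a^{-\nu}\sum_{j=0}^NP_j(\ell)H^{N-j}V^j=a^{-\nu}P(\ell)\,Z_1\cdots Z_N .
\end{equation}
Since $DI=0$, each linear factor divides its own derivative and so defines an admissible pair. Then $DI/I=(\sum\mu_i-\nu)H+(V-H)P'/P$, which vanishes only if Eq.(\ref{sum}) holds. We have obtained the following criterion.

\begin{theorem}
For $k=0$, the dust model $\Pi=\rho A(\phi)$ has a charge of degree $N\geq1$ if and only if $N$ admissible pairs, not necessarily distinct, satisfy Eq.(\ref{sum}). This condition is also necessary for $\Pi=\rho A+A_0$ with any $A_0$ and $k$.
\end{theorem}

\subsection{Power-Law Models}

We apply these results to the dust models of \cite{bmr,sg} that are nonlinear in $R$. In both models $n\neq0,1$, $m\neq0$, and the coefficients are nonzero.

\subsubsection{Minimal Coupling Model}

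Let $f=f_0R^n+f_1(\TT)^m$ with $m\neq\frac12$. Then
\[
\Pi=\Pi_0(\phi)+\tfrac12f_1\rho^{2m},\qquad E=\rho+(2m-1)\Pi-2m\Pi_0 .
\]
If this model were exceptional, $\rho$ would be rational in $E$, contrary to (\ref{res}). So Theorem 1 applies. The coefficients of $\rho$ and $\rho^{2m}$ in Eq.(\ref{det}) give $c=0$ and $\alpha=0$. Hence $\kappa=-1$, which is the excluded case $X=x$. Thus \emph{this model has no nonconstant charge of any degree, for any $k$}.

\subsubsection{Non-Minimal Coupling Model}

For $f=f_0R^n(\TT)^m$, we have
\[
\Pi=\frac{1-n}{2}f\propto\phi^s\rho^\sigma,\quad E=\rho+(\sigma-1)\Pi,\quad s=\frac{n}{n-1},\quad\sigma=\frac{2m}{1-n}.
\]
By Eq.(\ref{MA}), the model is exceptional exactly when $\sigma=1$, that is, $n+2m=1$.

If $\sigma\neq1$, Eq.(\ref{det}) requires $c=0$, $sb_-=3\alpha$ and $\Sigma=0$. The condition $c=0$ leaves $(\kappa,\alpha,\beta)=(-2,1,0)$, $(-1,0,1)$ or $(0,1,-2)$, up to normalization. These give $s=3$, $0$ and $1$, respectively. Only $s=3$ is possible, which is $n=3/2$.

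Now let $\sigma=1$ and $k=0$. We put $\psi=-A'=-sA$ and $r=2-3/n$, so that $\psi'=s\psi$ and $3A-A'=-r\psi$. The pairs $(0,2+r\psi)$ and $(\infty,1+\psi)$ are admissible. Taking them $j$ and $N-j$ times, we satisfy Eq.(\ref{sum}) exactly when $N-j+jr=0$, that is,
\begin{equation}\label{njN}
n=\frac{3j}{N+j},\qquad j\in\{1,\dots,N\}.
\end{equation}
The corresponding charge is
\begin{equation}\label{high}
I=\Big(\frac{d\,a^2}{dt}\Big)^{N-j}\Big(\frac{d(af_R)}{dt}\Big)^{j}e^{(N-j)A},\qquad A=\frac{(1-n)f}{2\rho}\propto f_R^{\,s}.
\end{equation}

We next show that (\ref{njN}) is necessary for a charge of degree $N$. For $r=0$ it holds with $j=N$, so we assume $r\neq0$. A charge of degree $N$ yields an integral (\ref{eig}), whose coefficients satisfy
\begin{equation}\label{rec}
P_j'+\big[\nu+2(N-j)-jr\psi\big]P_j=P_{j-1}'+\big[(N-j+1)\psi-j+1\big]P_{j-1}
\end{equation}
for $0\leq j\leq N+1$, with $P_{-1}=P_{N+1}=0$. For these $N$ and $\nu$, choose a nonzero solution supported in a shortest possible range $j_0\leq j\leq j_1$. The solutions supported in this range form a one-dimensional space. Indeed, $P_{j_0}$ obeys a homogeneous first-order equation, so two independent solutions could be combined to shorten the range.

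For such solutions, Eqs.(\ref{rec}) amount to a linear system $\mathbf{P}'=\mathsf{M}(\psi)\mathbf{P}$ and one linear algebraic constraint, both with coefficients polynomial in $\psi$. Repeated differentiation produces further constraints of the same kind. By analyticity, a solution of the system obeys the first constraint identically if and only if it obeys all of them at one point. Their common kernel is thus one-dimensional, and it is spanned by a vector rational in $\psi$. Consequently the ratios $P_j/P_{j_0}$ are rational, and the $j_1-j_0$ finite nonzero roots $\zeta_i$ are algebraic functions of $\psi$.

We continue these roots to $\psi=\infty$, where they have Puiseux expansions. There $\mu_i=-s\psi\,d\ln\zeta_i/d\psi$ is bounded, and Eq.(\ref{pair}) gives
\[
\zeta_i=\frac{r\psi+2-\mu_i}{\psi+1-\mu_i}\longrightarrow r\neq0 .
\]
Hence $\mu_i\to0$, and the same two relations give
\[
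\zeta_i=r+\frac{2-r}{\psi}+o(\psi^{-1}),\qquad\mu_i=\frac{s(2-r)}{r\psi}+o(\psi^{-1}),
\]
with $s(2-r)\neq0$. By Eq.(\ref{sum}), however, the sum of these $j_1-j_0$ functions $\mu_i$ is affine in $\psi$. This is possible only if $j_1=j_0$. So only the roots $0$ and $\infty$ occur, and (\ref{njN}) follows. This completes the proof of the next result.

\begin{theorem}
Let $f=f_0R^n(\TT)^m$ with dust, $n\neq0,1$ and $m\neq0$. If $n+2m\neq1$, then for any $k$ a nonconstant charge exists if and only if $n=3/2$. In that case all charges are polynomials in $\dot y$ and $t\dot y-y$, where $y=af_R$. If $n+2m=1$ and $k=0$, a charge of degree $N\geq1$ exists if and only if Eq.(\ref{njN}) holds, and one is given by Eq.(\ref{high}).
\end{theorem}

For example, take $N\geq3$, $n=3(N-1)/(2N-1)$ and $m=(1-n)/2$. By Eq.(\ref{njN}), every charge of this model has degree divisible by $N$. Hence (\ref{high}), with $j=N-1$, cannot be built from charges of lower degree. The first of these models is $f=f_0R^{6/5}(\TT)^{-1/10}$, with the cubic charge $\dot x\dot y^2e^{-f/(10\rho)}$.

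\subsection{Exact Solutions}

The family (\ref{famC}) contains the non-minimal dust models
\begin{equation}\label{solv}
f=f_0R^n(\TT)^{(1-n)/2}+\frac2n\sqrt{\TT},
\end{equation}
which can be solved completely for $k=0$. We take $n\neq0,1,\frac32$, $nf_0>0$ and $R>0$, and keep the above definitions of $s$ and $r$. Here $\Pi=\rho A$ with
\[
A=\frac1n-\frac\psi s,\qquad\psi=\frac{\phi R}{2\rho}=\psi_0\phi^s,\qquad\psi_0=\tfrac12(nf_0)^{1/(1-n)} .
\]
In terms of $\zeta=V/H=\rho/(3\phi H^2)>0$, Eqs.(\ref{geo}) give
\begin{equation}\label{plane}
\frac{d\zeta}{d\ln a}=\zeta(r-\zeta)(1+\psi),\quad\frac{d\psi}{d\ln a}=s\psi(\zeta-1),\quad\frac{d\ln|H|}{d\ln a}=\psi\zeta-2 .
\end{equation}
Logarithmic differentiation shows that the two quantities
\[
J_0=a^3\phi H(\zeta-r),\qquad K=\psi e^{\psi}\zeta^{s/r}|r-\zeta|^{s(r-1)/r}
\]
are conserved for $\zeta\neq r$. The first is the charge (\ref{famC}) divided by $n$. For $J_0\neq0$, the variable $\zeta$ is monotonic and serves as a parameter. With $\mathcal{W}$ the principal branch of the Lambert function, the general solution is
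\begin{equation}\label{sol}
\begin{gathered}
\psi=\mathcal{W}\big(K\zeta^{-s/r}|r-\zeta|^{s(1-r)/r}\big),\qquad\phi=(\psi/\psi_0)^{1/s},\\
\ln a=\int\frac{d\zeta}{\zeta(r-\zeta)(1+\psi)},\qquad H=\frac{J_0}{a^3\phi(\zeta-r)},\\
t=\int\frac{d\ln a}{H},\qquad\rho=3\phi H^2\zeta .
\end{gathered}
\end{equation}
It contains the full set of four constants. The remaining solutions, present for $r>0$, have $\zeta=r$ and $\psi\propto a^{s(r-1)}$, and $H$ follows from the last of Eqs.(\ref{plane}).

The deceleration parameter is $q=-1-\dot H/H^2=1-\psi\zeta$. As an example, let $n=3$, so that $r=1$ and $K=\psi e^\psi\zeta^{3/2}$, and take an expanding solution with $0<\zeta<1$. As $\zeta$ increases from $0$ to $1$, the scale factor increases from $0$ to $\infty$ and $\psi$ decreases from $\infty$ to $\mathcal{W}(K)$. Along the solution,
\[
q=1-K^{2/3}\psi^{1/3}e^{-2\psi/3}.
\]
The function $\psi^{1/3}e^{-2\psi/3}$ is decreasing for $\psi>\frac12$. For every $K>e$, therefore, $q$ decreases strictly from $1$ to $1-\mathcal{W}(K)<0$. The universe passes exactly once from deceleration to acceleration, with $\rho$, $f_R$ and $f_{RR}$ positive throughout. For $K=2e^2$, the limit is the de Sitter value $q=-1$.

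\section{Concluding Remarks}

The Noether approach had been applied in $f(R,\TT)$ gravity to point symmetries of particular models. In this paper, we have studied polynomial charges of every degree for the FRW field equations, with $f$ arbitrary subject to the assumptions of section \textbf{2}. The main findings are listed below.
\begin{itemize}
\item For non-exceptional models, Theorem 1 gives all charges, for every $w$ and $k$. They are generated by one linear charge, one quadratic charge or two linear charges. In particular, it covers every non-minimal dust model with $f_{RR}f_{\rho\rho}\neq f_{R\rho}^2$.
\item For flat universes, Theorem 2 lists all models with a charge of degree one, including the exceptional ones. For non-minimal dust, this accounts for every point Noether charge of the Lagrangian (\ref{lag}) that the field equations conserve.
\item The known $f(R)$ models with powers $3/2$ and $7/8$ extend to the families (\ref{famA}) and (\ref{famB}), each with an arbitrary function of $\TT$.
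\item The minimal power-law dust model has no nonconstant charge for $m\neq0,\frac12$. For the flat non-minimal model, Theorem 4 gives all exponents and all degrees for which a charge exists. The lowest degree is unbounded, so no search limited to a fixed degree can find all these models.
\item The models (\ref{solv}) have the general solution (\ref{sol}), which for $n=3$ describes the onset of acceleration exactly. By comparison, the explicit scale factors of the $\TT$-dependent models in \cite{sg} are powers $1/2$ and $2/3$ of time, and so decelerate. We make no claim that (\ref{solv}) fits observations.
\end{itemize}

The classification has definite limits. For exceptional models, we have proved only what is stated in Theorems 2-4. We have not classified conserved quantities that are non-polynomial in the velocities once $\rho$ is eliminated, and such quantities do exist. Examples are $a^3\exp\int E_\rho\,d\rho/W$ for minimal coupling with $W\neq0$, and the quantity $K$ above. Finally, a different prescription for $\Theta_{\mu\nu}$ \cite{ak} changes the field equations, and hence may change the list of models.

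\end{document}
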